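\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sla}[1]{#1\!\!\!/}
\begin{document}

\begin{center}
{\Large\bf Decay of the metastable component in a\\[2mm]
supersymmetric two dark matter model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{8mm}

\noindent
{\Large\bf Abstract}\\
In the supersymmetric radiative seesaw model, an anomaly induced bilinear term lets the right-handed neutrino dark matter decay. This decay has been regarded as a tree level leptonic process accompanied by a faint gamma ray line. We show that the amplitude behind this picture cancels exactly for the universal soft terms under which it was studied. We then derive the leading decay modes. These are a one-loop decay to a gaugino and a gauge boson, a three-body decay through the charged lepton Yukawa couplings, and a one-loop decay to a lepton and a slepton. The first mode needs no supersymmetry breaking, and one tenth of it is a gamma ray line. At the parameter point previously favored by the cosmic ray data, the line has a branching ratio of 5--9\%, compared with about $10^{-3}$ in generic leptophilic models. We also give a leading order lower bound on this ratio for an arbitrary flavor structure, and the tree level mixing and the line amplitude for non-universal soft terms.

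\section{Introduction}
Radiative seesaw models connect the smallness of neutrino masses with the stability of dark matter (DM) through a $Z_2$ symmetry \cite{ma}. If such a model is supersymmetrized with conserved $R$ parity, the lightest neutralino $\chi$ and the lightest right-handed neutrino $\psi_{N_1}$ can both be DM \cite{sma,fks,akot}. An anomaly may break the $Z_2$ by an exponentially small term $L\eta_u$ in the superpotential \cite{fks,st}. The heavier component $\psi_{N_1}$ then decays with a cosmological lifetime.

The most detailed study of this decay is due to Fukuoka, Suematsu and Toma \cite{fst}. They took universal soft terms and computed $\psi_{N_1}\to\ell\bar\ell\chi$ from the mixing of a slepton with the inert doublet. They fitted the result to the PAMELA and Fermi-LAT data, and obtained a gamma ray line by closing the lepton lines into a loop. The general analysis of such loops in \cite{gitw} gives a line branching ratio of typical size $3\alpha/8\pi\sim10^{-3}$, unless the two neutral fermions are close in mass. Gamma ray data have since disfavored DM decay as the origin of the positron excess \cite{igrb}, and TeV line searches have become sensitive \cite{hess,lines}. It therefore matters what the model really predicts.

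In this paper we show that the calculations in \cite{fks,st,fst} omit a mixing which is as large as the one they keep. For universal soft terms the two cancel. We derive the decay that remains, and find that its hierarchy is very different. The gauge modes can dominate, and the line becomes a leading signal.

Several of our tools are known from other problems. The rotation of a bilinear term and the role of aligned soft terms are familiar from $R$ parity violation \cite{rpv}. The dipole loop is of the type found in radiative neutralino decay \cite{hw}. Its supersymmetric limit is the axino--gaugino--gauge boson vertex \cite{bci,hk}. The suppression of matter modes relative to gauge modes is known in moduli decay \cite{bdd}. What is new here, to our knowledge, is the cancellation in this model, the three widths that replace the canceled one, and the resulting prediction for the line.

Section 2 describes the model and isolates its physical $Z_2$ violation. Section 3 contains the widths and their consequences for gamma ray searches. We conclude in section 4.

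\section{The model and its $Z_2$ violation}
The $Z_2$ odd superfields are three singlets $N_a$, two doublets $\eta_{u,d}$ and a singlet $\phi$. The relevant part of the superpotential of \cite{fst} is
\begin{equation}
W=\eta_u(\mu\eta_d+\epsilon_iL_i+h_{ia}N_aL_i)+\tfrac12M_aN_a^2+y_iL_iE_i^cH_d .
\end{equation}
Here $\epsilon_i=c_iM_{\rm pl}e^{-b_i}$ is induced by the anomaly, and we work to first order in it. The field $\phi$ enters through $\lambda_u\eta_uH_d\phi+\lambda_d\eta_dH_u\phi$, where neutrino masses require $\lambda_u\lambda_d\sim10^{-8}$. We assume that both couplings are small and neglect them. With tildes denoting scalars, the soft terms are
\begin{eqnarray}
V_{\rm soft}&=&m_u^2|\tilde\eta_u|^2+m_d^2|\tilde\eta_d|^2+m_i^2|\tilde L_i|^2+m_N^2|\tilde N_a|^2\nonumber\\
&+&\Big[\tilde\eta_u(B\mu\tilde\eta_d+B_i\epsilon_i\tilde L_i+Ah_{ia}\tilde N_a\tilde L_i)
+\tfrac12BM_a\tilde N_a^2+{\rm h.c.}\Big].
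\end{eqnarray}
Only $h_{ia}$ and $\epsilon_i$ are taken to be complex. Our $A$ has the opposite sign to that of \cite{fst}. By the \emph{universal case} we mean the choice made there,
\begin{equation}
B_i=B,\qquad m_u=m_d=m_i=m_N=m_0 .
\label{univ}
\end{equation}
We write $M\equiv M_1\le M_{2,3}$, and assume that $\psi_{N_1}$ is lighter than all components of $\eta_{u,d}$ and has no open $Z_2$ conserving decay. The soft terms, the Higgsino mass and the weak scale are collectively denoted by $m_s$. They are smaller than $M$ and $\mu$, which are a few TeV.

Since $\eta_d$ and $L_i$ have the same gauge charges and $R$ parity, we may use the fields
\begin{equation}
U=\eta_u,\qquad D=\eta_d+\theta_iL_i,\qquad L_i'=L_i-\theta_i^*\eta_d,\qquad \theta_i=\epsilon_i/\mu .
\end{equation}
This rotation is unitary and leaves the gauge interactions unchanged. Dropping the prime, we have
\begin{eqnarray}
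W&=&U(\mu D+\kappa_aN_aD+h_{ia}N_aL_i)+\tfrac12M_aN_a^2+y_i(L_i+\theta_i^*D)E_i^cH_d,\nonumber\\
\kappa_a&\equiv&\textstyle\sum_ih_{ia}\theta_i^* .
\label{wrot}
\end{eqnarray}
The soft terms acquire the mixing $\delta b_j\tilde U\tilde L_j+\delta m_j^2\tilde D^\dagger\tilde L_j+{\rm h.c.}$, where
\begin{equation}
\delta b_j=(B_j-B)\mu\theta_j,\qquad \delta m_j^2=(m_j^2-m_d^2)\theta_j .
\label{mis}
\end{equation}
Thus there are three sources of $Z_2$ violation: the coupling $\kappa_a$, the coupling $y_i\theta_i^*$, and the misalignment (\ref{mis}). The last one vanishes in the universal case.

We denote the mass matrix of the scalars $(\tilde U^*,\tilde D,\tilde L_j)$ by ${\cal M}^2$. Its entries are
\begin{equation}
{\cal M}^2=\begin{pmatrix}\mu^2+m_u^2&B\mu&\delta b_j\\ B\mu&\mu^2+m_d^2&\delta m_j^2\\
\delta b_i^*&\delta m_i^{2*}&m_j^2\delta_{ij}\end{pmatrix},
\label{smass}
\end{equation}
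and $m_\pm^2$ are its heavy eigenvalues. The fermions of $U$ and $D$ form a Dirac field $\Psi=(\psi_D,\bar\psi_U)$ of mass $\mu$. Let $n_a$, $\ell_i$ and $\lambda$ be the four-component fields of $\psi_{N_a}$, the left-handed leptons and a gaugino. The Yukawa vertices needed below are
\begin{eqnarray}
-{\cal L}&=&\bar\Psi\big[(\kappa_a\tilde D+h_{ia}\tilde L_i)P_L+\kappa_a^*\tilde U^*P_R\big]n_a
+h_{ia}^*\bar\ell_iP_R(\tilde U^*n_a+\tilde N_a^*\Psi)\nonumber\\
&+&\hat g\big[\bar\Psi(\tilde U^*P_L-\tilde DP_R)\lambda-\tilde L_i\bar\ell_iP_R\lambda\big]+{\rm h.c.},
\label{vert}
\end{eqnarray}
where $\hat g=\sqrt2gT$ for the gauge generator $T$ of $U$.

It is convenient to define two flavor factors,
\begin{equation}
\xi=\frac{|\kappa_1|^2}{\|h_1\|^2\|\theta\|^2}\le1,\qquad
\bar y^2=\frac{\sum_jy_j^2|\theta_j|^2}{\|\theta\|^2},
\end{equation}
with $\|h_a\|^2=\sum_i|h_{ia}|^2$ and $\|\theta\|^2=\sum_j|\theta_j|^2$.

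\section{Signals of the metastable DM}
\subsection{Decay at tree level}
We parametrize the on-shell amplitude for $\psi_{N_1}\to\ell_i\tilde L_j^*$ by the effective vertex ${\cal L}=-f_{ij}\tilde L_j\bar\ell_iP_Rn_1+{\rm h.c.}$ Each final state has the width $|f_{ij}|^2M/32\pi$. Adding the two doublet components and the conjugate states gives
\begin{equation}
\Gamma_\ell=\frac{M}{8\pi}\sum_{ij}|f_{ij}|^2\Big(1-\frac{m_j^2}{M^2}\Big)^2 .
\label{gl}
\end{equation}
At tree level $f_{ij}=h_{i1}^*x_j$, where $x_j$ is the $\tilde U^*$ component of the light slepton. The first two rows of the eigenvalue equation for (\ref{smass}) give
\begin{equation}
x_j=-\frac{(\mu^2+m_d^2-m_j^2)\delta b_j-B\mu\,\delta m_j^2}{(m_+^2-m_j^2)(m_-^2-m_j^2)}
=-\epsilon_j\,\frac{\mu^2(B_j-B)+B_j(m_d^2-m_j^2)}{(m_+^2-m_j^2)(m_-^2-m_j^2)} .
\label{xj}
\end{equation}
This is exactly zero in the universal case.

The difference from \cite{fks,st,fst} is easily located in the original basis. These papers insert the soft mixing $B_j\epsilon_j\tilde\eta_u\tilde L_j$, which contributes $B_j(\mu^2+m_d^2-m_j^2)$ to the last numerator in (\ref{xj}). However, $|\partial W/\partial\eta_u|^2$ also contains $\mu\epsilon_j\tilde\eta_d^\dagger\tilde L_j$. When followed by the mixing $B\mu\tilde\eta_u\tilde\eta_d$, this contributes $-B\mu^2$. If only the scalar masses are non-universal, a small fraction $\simeq(m_d^2-m_j^2)/\mu^2$ of the first contribution survives.

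The cancellation is not limited to on-shell sleptons. In the universal case with $y_i=0$, \emph{every} tree amplitude for the decay of $\psi_{N_1}$ to $Z_2$ even particles vanishes. To see this, assign odd parity to $U$, $D$ and $N_a$. All the remaining $Z_2$ violating vertices are proportional to $\kappa_a$, and each has three odd legs. This is obvious for the Yukawa and $A$ terms. An $F$ term is the product of a derivative of $\kappa_aN_aUD$, with two odd fields, and a derivative of the even part of $W$, with one. Now remove the single $Z_2$ violating vertex from a tree diagram. Its three odd legs lead into disjoint trees which conserve $Z_2$, so each of these must contain an odd external particle. Only one is available, and hence no such diagram exists. The argument is unaffected by the Higgs vacuum expectation values.

The coupling $y_j\theta_j^*$ does allow a tree level decay, to the components of $L_iE_j^cH_d$. At leading order in $m_s$, the exchange of $U$ and $D$ gives the amplitudes of a superpotential $c\,N_1L_iE_j^cH_d$ with
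\begin{equation}
|c|=|h_{i1}y_j\theta_j|\,\frac{\mu}{\mu^2-s},
\end{equation}
where $s$ is the invariant mass squared of the $E_j^cH_d$ pair. Any one of the three final particles can be the fermion. If it has momentum $p_k$, the spin summed square of the amplitude is $2|c|^2p\cdot p_k$, where $p$ is the momentum of $\psi_{N_1}$. The three choices add to $2|c|^2M^2$. The spin average, the doublet components and the conjugate states turn this into $4|c|^2M^2$. The phase space measure is $(M^2-s)ds/256\pi^3M^3$, and so
\begin{equation}
\Gamma_3=\frac{\bar y^2\|h_1\|^2\|\theta\|^2M^3}{128\pi^3\mu^2}H(r),\qquad
H(r)=-\frac{2[r+\ln(1-r)]}{r^2},\qquad r=\frac{M^2}{\mu^2}.
\label{g3}
\end{equation}

\subsection{Decay to a gaugino and a gauge boson}
The coupling $\kappa_1$ becomes effective at one loop. We first consider a fermion $F$ of mass $m$ and a scalar $S$ of mass $m_S$, both with gauge coupling $q$, and the interaction
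\begin{equation}
-{\cal L}=S\bar F\,\Gamma_nn_1+S\bar F\,\Gamma_\lambda\lambda+{\rm h.c.},\qquad
\Gamma_X=l_XP_L+r_XP_R .
\end{equation}
Gauge invariance restricts the amplitude for $n_1(p)\to\lambda(p')V(k)$ to the form $\bar u(p')\sla k\sla\varepsilon^*(\sigma_LP_L+\sigma_RP_R)u(p)$. We can therefore read off $\sigma_{L,R}$ from the coefficient of $2p\cdot\varepsilon^*$. Take Feynman parameters $x,y$ for the two propagators adjacent to the gauge vertex, and let $z=1-x-y$. Emission from $F$ and from $S$ gives the coefficients
\begin{equation}
\frac{q}{16\pi^2}\int\frac{dxdy}{\Delta}\;\bar u\,\bar\Gamma_\lambda
\left[m\begin{Bmatrix}1-z\\ z\end{Bmatrix}+xz\,\sla p+yz\,\sla p'\right]\Gamma_nu ,
\end{equation}
where $\bar\Gamma_\lambda=r_\lambda^*P_L+l_\lambda^*P_R$ and
\begin{equation}
\Delta=(1-t)m^2+tm_S^2-t(1-t)[wM^2+(1-w)m_\lambda^2]-i0 .
\end{equation}
Here $w=x/(x+y)$, while $t=z$ in the first diagram and $t=1-z$ in the second. The sum of the two is expressed by three functions of $m$ and $m_S^2$,
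\begin{equation}
\{I,\ K,\ K'\}=\int_0^1\!dt\int_0^1\!dw\,\frac{1-t}{\Delta}\,\{1,\ tw,\ t(1-w)\}.
\end{equation}
The diagrams with reversed charge flow follow from $q\to-q$ and $(l,r)\to(r^*,l^*)$. Including them, we obtain
\begin{equation}
\sigma_L=\frac{q}{16\pi^2}\Big[m(r_\lambda^*l_n-l_\lambda r_n^*)I
+M(r_\lambda^*r_n-l_\lambda l_n^*)K+m_\lambda(l_\lambda^*l_n-r_\lambda r_n^*)K'\Big].
\label{sig}
\end{equation}
The coefficient $-\sigma_R$ is the same expression with the couplings, but not the loop functions, conjugated.

We now insert the vertices (\ref{vert}) with $F=\Psi$ and $F=\ell_i$. The sum over scalar eigenstates replaces $m_S^2$ by the matrix ${\cal M}^2$. We write $I_{XY}$, $K_{XY}$, $K'_{XY}$ for the matrix elements at $m=\mu$, and attach a superscript 0 for $m=0$. The doublet trace equals $1/2$ both for U(1)$_Y$ and for each generator of SU(2)$_L$. Up to an overall sign we find $\sigma_L=\sqrt2g^2{\cal A}/32\pi^2\mu$, with
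\begin{eqnarray}
{\cal A}&=&\mu^2\big[\kappa_1(I_{UU}+I_{DD})+h_{i1}I_{L_iD}\big]
+\mu M\big[2\kappa_1^*K_{UD}+h_{i1}^*(K+K^0)_{UL_i}\big]\nonumber\\
&-&\mu m_\lambda\big[2\kappa_1K'_{DU}+h_{i1}(K'+K'^0)_{L_iU}\big].
\label{amp}
\end{eqnarray}
This holds for arbitrary soft terms. If $\bar{\cal A}$ denotes (\ref{amp}) with conjugated couplings and mixing parameters, the width for one generator is
\begin{equation}
\Gamma(\psi_{N_1}\to\lambda V)=\frac{\alpha_g^2M^3\rho_\lambda}{512\pi^3\mu^2}
\big(|{\cal A}|^2+|\bar{\cal A}|^2\big),\qquad
\rho_\lambda=\Big(1-\frac{m_\lambda^2}{M^2}\Big)^3,\quad \alpha_g=\frac{g^2}{4\pi}.
\end{equation}

The matrix elements with an index $L_i$ are linear in the misalignment (\ref{mis}). They include the lepton loop $K^0,K'^0$ considered in \cite{fst}. Up to logarithms they contribute $O(\|h_1\|\|\theta\|m_s/M)$ to ${\cal A}$, and they vanish in the universal case. In that case $m_\pm^2=\mu^2+m_0^2\pm B\mu$, and ${\cal A}=\kappa_1F_\lambda$ with
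\begin{equation}
F_\lambda=\mu^2(I_++I_-)+\frac{\kappa_1^*}{\kappa_1}\mu M(K_+-K_-)-\mu m_\lambda(K'_+-K'_-),
\label{ff}
\end{equation}
where the subscripts indicate $m_S=m_\pm$. For $m_\pm\to\mu$ the $w$ integral gives a logarithm. Using $\int_0^1dt\,t^{-1}\ln[1-rt(1-t)]=-2\arcsin^2(\sqrt r/2)$, we get
\begin{equation}
F_\lambda\to\frac{4\mu^2}{M^2-m_\lambda^2}\Big(\arcsin^2\frac{M}{2\mu}-\arcsin^2\frac{m_\lambda}{2\mu}\Big)\ge1 .
\label{f0}
\end{equation}
The amplitude thus survives in the supersymmetric limit. As a check, for $M\ll\mu$ one may integrate out $U$ and $D$. This shifts the holomorphic $1/g^2$ by $-\ln(\mu+\kappa_1N_1)/8\pi^2$. The axino width of \cite{hk} then gives $\alpha_g^2|\kappa_1|^2M^3/256\pi^3\mu^2$ per generator, in agreement with our result.

Let $\Gamma_V$ be the sum over the bino and the three winos, and let $\Gamma_\gamma$ be its part with a photon. The photon takes the fraction $\cos^2\theta_W$ of the bino mode and $\sin^2\theta_W$ of the neutral wino mode. Hence
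\begin{equation}
\Gamma_{V,\gamma}=\frac{|\kappa_1|^2M^3}{256\pi^3\mu^2}\,\Sigma_{V,\gamma},\qquad
\begin{array}{l}
\Sigma_V=\alpha_Y^2|F_{\tilde B}|^2\rho_{\tilde B}+3\alpha_2^2|F_{\tilde W}|^2\rho_{\tilde W},\\[1mm]
\Sigma_\gamma=\alpha\big(\alpha_Y|F_{\tilde B}|^2\rho_{\tilde B}+\alpha_2|F_{\tilde W}|^2\rho_{\tilde W}\big).
\end{array}
\label{gv}
\end{equation}
For light gauginos all the parameters of the dark sector drop out of the ratio,
\begin{equation}
\frac{\Gamma_\gamma}{\Gamma_V}=\frac{\tan^2\theta_W}{3+\tan^4\theta_W}\simeq0.10 .
\end{equation}
The remaining 90\% of these decays contain an on-shell $W$ or $Z$.

\subsection{Leptonic decay at one loop}
The relic abundance requires $h_{ia}$ of order one \cite{fst}. Loops of these couplings regenerate $f_{ij}$, and they must be computed before any branching ratio can be stated. We do this at order $\kappa h^2$ and to first order in $m_s$, so that only $A$ and $B$ enter. The conditions (\ref{univ}), and the absence of terms linear in $N_a$, are imposed at a $\overline{\rm DR}$ scale $Q$.

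The cubic scalar vertices with one slepton are
\begin{equation}
V\supset h_{ja}\tilde L_j\big(\mu\tilde N_a\tilde D^*+M_a\tilde N_a^*\tilde U+A\tilde N_a\tilde U\big).
\label{cub}
\end{equation}
To this order the propagators that involve $B$ are $\langle\tilde U\tilde D\rangle=iB\mu/(k^2-\mu^2)^2$ and $\langle\tilde N_a\tilde N_a\rangle=iBM_a/(k^2-M_a^2)^2$.

First we consider the vertex diagrams. The $\kappa_1$ vertex converts $\psi_{N_1}$ into a pair from $U$ and $D$. This pair becomes $\ell_i(p_1)\tilde L_j^*(p_2)$ by exchanging either $\tilde N_a$ or $n_a$. With $D_0=k^2-\mu^2$, $D_1=(p-k)^2-\mu^2$ and $D_2=(p_1-k)^2-M_a^2$, their sum is
\begin{equation}
-if^{\rm v}_{ij}\,\bar uP_Ru=\mu\sum_ah_{ia}^*h_{ja}\int\frac{d^4k}{(2\pi)^4}
\frac{\bar u(p_1)({\cal N}_{\tilde N}+{\cal N}_n)u(p)}{D_0D_1D_2},
\end{equation}
where
\begin{eqnarray}
{\cal N}_{\tilde N}&=&\kappa_1\sla kP_L+\kappa_1^*\Big(A+\frac{B\mu^2}{D_1}+\frac{BM_a^2}{D_2}\Big)P_R,\nonumber\\
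{\cal N}_n&=&\kappa_1(\sla p_1-\sla k)P_L+\kappa_1^*B\,\frac{(\sla p_1-\sla k)(\sla p-\sla k)}{D_0}P_R .
\end{eqnarray}
The supersymmetric terms, proportional to $\kappa_1$, cancel because $\bar u(p_1)\sla p_1=0$. In the last term we use $(\sla p_1-\sla k)(\sla p-\sla k)=D_2+M_a^2+(\sla p_1-\sla k)\sla p_2$. The final piece drops out, since $k$ integrates to a combination of $p_1$ and $p_2$, and $p_2^2=0$ at this order.

Assign the Feynman parameters $\tau(1-w)$, $\tau w$, $1-\tau$ to $D_0,D_1,D_2$, and define
\begin{equation}
\Delta_a=\tau\mu^2+(1-\tau)M_a^2-\tau^2w(1-w)M^2 .
\end{equation}
After symmetrizing under $w\leftrightarrow1-w$, the terms with $B$ are proportional to
\begin{equation}
\int_0^1\!dw\left[\int_0^1\!d\tau\,\frac{\tau\big(M_a^2+\frac12\tau(\mu^2-M_a^2)\big)}{\Delta_a^2}
-\frac{1}{2\Delta_a}\Big|_{\tau=1}\right].
\end{equation}
This vanishes, because the inner integrand is $\partial_\tau(\tau^2/2\Delta_a)$. Only the $A$ term is left,
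\begin{equation}
f^{\rm v}_{ij}=\frac{A\kappa_1^*}{16\pi^2\mu}\sum_ah_{ia}^*h_{ja}C_a,\qquad
C_a=\mu^2\int_0^1\!dw\int_0^1\!\frac{\tau d\tau}{\Delta_a}.
\label{fv}
\end{equation}

Next we consider mixing on the external legs. A massless lepton mixes on shell only with $\psi_D$, whose coupling to $n_1$ costs another power of $\kappa$. The mixing of $n_1$ with the bino vanishes by the symmetry $U\leftrightarrow D$ of the loop. There remains the slepton mixing $x_j=-\delta b_j/\mu^2$ at zero momentum, which has two sources.

The first is $|M_a\tilde N_a+\kappa_a\tilde U\tilde D+h_{ja}\tilde U\tilde L_j|^2$. It gives a term in $\delta b_j$ proportional to $(M_a\langle\tilde N_a\rangle+\kappa_a\langle\tilde U\tilde D\rangle)^*$. The other contributions to the $\tilde N_a$ tadpole begin at order $m_s^2$. The field equation of $\tilde N_a$ therefore sets this combination to zero.

The second is the loop joining (\ref{cub}) to the vertices
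\begin{equation}
\tilde U\big[\mu(\kappa_a\tilde N_a+\kappa_a^*\tilde N_a^*)\tilde U^*+\kappa_a(M_a\tilde N_a^*+A\tilde N_a)\tilde D\big].
\end{equation}
The terms with $\kappa_a$ have no part of first order in $m_s$, and their zeroth order part cancels the fermion loop. The term with $\kappa_a^*$ gives, in Euclidean momenta,
\begin{eqnarray}
\delta b_j&=&-\mu\sum_ah_{ja}\kappa_a^*\int\!\frac{d^4k_E}{(2\pi)^4}\,
\frac{A-B\mu^2/(k_E^2+\mu^2)-BM_a^2/(k_E^2+M_a^2)}{(k_E^2+\mu^2)(k_E^2+M_a^2)}\nonumber\\
&=&\frac{\mu}{16\pi^2}\sum_ah_{ja}\kappa_a^*(B+Ag_a),\qquad
g_a=\int_0^1\!dt\,\ln\frac{t\mu^2+(1-t)M_a^2}{Q^2}.
\label{db}
\end{eqnarray}
Adding the two results, we obtain the leptonic amplitude in the universal case,
\begin{equation}
f_{ij}=\frac{1}{16\pi^2\mu}\sum_ah_{ja}\Big[A\,C_a\,\kappa_1^*h_{ia}^*-(B+Ag_a)\,\kappa_a^*h_{i1}^*\Big].
\label{fij}
\end{equation}

Both signs can be checked by the spurion method \cite{aglr}. At zero external momentum the one-loop K\"ahler potential contains $-\sum_a|\kappa_aD+h_{ja}L_j|^2g_a/16\pi^2$, with $\mu\to\mu+\kappa_1N_1$. Multiply the couplings by $1-\vartheta^2A$ and the masses by $1-\vartheta^2B$, where $\vartheta$ is the superspace coordinate. The $D^\dagger L$ term then reproduces (\ref{db}), and the $N_1L^\dagger L$ term reproduces (\ref{fv}) at $p^2=0$.

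\subsection{Branching ratios and the gamma ray line}
The total width at leading order is $\Gamma_V+\Gamma_3+\Gamma_\ell$. We first bound the line fraction in the universal case, without fixing the flavor structure.

We need $C_a\le1$. Since $C_a$ decreases with $M_a$, it suffices to take $M_a=M$. It is then a convex function of $r\in[0,1]$, with the value 1 at $r=0$ and $\pi^2/18$ at $r=1$, which proves the claim. Let $\|h\|^2=\sum_a\|h_a\|^2$. The triangle inequality applied to (\ref{fij}), together with $|\kappa_a|\le\|h_a\|\|\theta\|$, gives
\begin{equation}
\Big(\sum_{ij}|f_{ij}|^2\Big)^{1/2}\le\frac{|\kappa_1|\,\|h\|^2\,\bar m}{16\pi^2\mu},\qquad
\bar m\equiv|A|+\xi^{-1/2}\max_a|B+Ag_a| .
\end{equation}
Combining this with (\ref{gl}), (\ref{g3}) and (\ref{gv}), we find at leading order
\begin{equation}
\frac{\Sigma_\gamma}{\Sigma_V}\ \ge\ {\rm Br}_\gamma\ \ge\
\Sigma_\gamma\left[\Sigma_V+\frac{2H(r)\,\bar y^2}{\xi}+\frac{\|h\|^4\,\bar m^2}{8\pi^2M^2}\right]^{-1}.
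\label{bound}
\end{equation}
The anomaly factor $e^{-b_i}$ has dropped out. The lower bound is trivial only for $\xi=0$, that is, if $\theta_i$ is orthogonal to $h_{i1}$.

As an example we take the point used for the gamma ray line in \cite{fst}:
\begin{eqnarray}
&&M_{1,2}=3.2~{\rm TeV},\quad M_3=9~{\rm TeV},\quad \mu=3.6~{\rm TeV},\quad \tan\beta=10,\nonumber\\
&&m_0=400~{\rm GeV},\quad B=250~{\rm GeV},\quad M_{\tilde B}=M_{\tilde W}/2=300~{\rm GeV}.
\end{eqnarray}
Its Yukawa couplings are $h_{ia}=\hat h_a(0,1,1)_i$ for $a=1,2$ and $h_{i3}=\hat h_3(1,1,-1)_i$.\footnote{This texture gives a vanishing reactor angle, and we keep it only for comparison with \cite{fst}. Equations (\ref{fij}) and (\ref{bound}) apply to any texture. At this point one scalar in $N_1$ is about 100~GeV lighter than $\psi_{N_1}$, but the decay to it and $\chi$ is closed. We treat the $\psi_{N_1}$ abundance as an input.} They satisfy $|\hat h_1^2+\hat h_2^2|^{1/2}=1.19$ and $|\hat h_3|=0.45$, with a relative phase $\pi/4$ between $\hat h_1$ and $\hat h_2$. Thus $S\equiv|\hat h_1|^2+|\hat h_2|^2\le2.0$. We use the largest value, which is the least favorable one for the line. We set $Q=\mu$ and vary $A$, which is not specified in \cite{fst}, over $|A|\le B$.

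Equation (\ref{f0}) gives 1.074 for the bino and 1.076 for the wino. The soft terms in (\ref{ff}) change these by about 1\% or less, and we use $|F_\lambda|=1.07$. With $\alpha_Y=0.010$ and $\alpha_2=0.033$, the other quantities are
\begin{eqnarray}
&&\Sigma_V=3.5\times10^{-3},\quad \Sigma_\gamma=3.5\times10^{-4},\quad H=2.47,\nonumber\\
&&y_\mu=0.0061,\quad y_\tau=0.103,\nonumber\\
&&C_{1,2}=0.58,\quad C_3=0.24,\quad g_{1,2}=-0.11,\quad g_3=1.18 .
\end{eqnarray}
The two flavor vectors in the texture are orthogonal, so (\ref{fij}) leads to
\begin{equation}
\frac{\Gamma_\ell}{\Gamma_V}=\frac{4S^2\big[(C_1-g_1)A-B\big]^2
+|\hat h_3|^4\big[9C_3^2A^2+6\zeta^2(B+g_3A)^2\big]}{8\pi^2M^2\Sigma_V},
\end{equation}
where $\zeta=|\theta_e+\theta_\mu-\theta_\tau|/|\theta_\mu+\theta_\tau|$. Table 1 lists the results for the three flavor choices of \cite{fst}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
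&case (a)&case (b)&case (c)\\ \hline
$\epsilon_e:\epsilon_\mu:\epsilon_\tau$&0 : 1 : 1&0 : 1 : 0&0 : 0 : 1\\
$\xi$&1&1/2&1/2\\
$\Gamma_3/\Gamma_V$&7.5&0.11&30\\
$\Gamma_\ell/\Gamma_V$&0.03 -- 1.0&0.06 -- 1.0&0.06 -- 1.0\\ \hline
${\rm Br}_V$ (\%)&12 -- 11&86 -- 47&3\\
${\rm Br}_\gamma$ (\%)&1.2 -- 1.0&8.6 -- 4.7&0.3\\ \hline
\end{tabular}
\end{center}
{\footnotesize{\bf Table 1}~~Leading order widths and branching ratios in the universal case. Each range runs from $A=B$ to $A=-B$.}
\end{table}

In case (b), which gave the best fit in \cite{fst}, about half or more of the decays produce a gauge boson, and 5--9\% produce a line photon. The line has two components, at 1.59~TeV from the bino and 1.54~TeV from the wino, with intensities close to $1:3$. In cases (a) and (c) the main mode contains a Higgs boson or a Higgsino. None of the three cases is leptophilic. The other point of \cite{fst} has $S=8.9$ and $|\hat h_3|=1.14$. It gives ${\rm Br}_\gamma=3.5$--$0.5\%$ in case (b), although perturbation theory is less reliable there.

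These numbers neglect relative corrections of order $m_s/M$ in $\Gamma_\ell$ and $m_s^2/M^2$ in $\Gamma_3$. They also neglect higher loops, including electroweak logarithms of order $(\alpha_2/4\pi)\ln^2(M^2/m_W^2)\simeq0.14$. We expect such terms to change the entries by tens of percent.

Leptonic decay can dominate if the soft terms are misaligned. This can happen through $B_j\ne B$, which is allowed in \cite{fks}. It also happens if (\ref{univ}) is imposed at a scale far above $\mu$, as the logarithm $g_a$ shows. Define $\delta B^2=\sum_j|\theta_j|^2(B_j-B)^2/\|\theta\|^2$ at the TeV scale. When the tree level term dominates $f_{ij}$, eqs.~(\ref{gl}), (\ref{xj}) and (\ref{gv}) give
\begin{equation}
\frac{\Gamma_\gamma}{\Gamma_\ell}\simeq\frac{\xi\,\Sigma_\gamma}{32\pi^2}\frac{M^2}{\delta B^2}
\simeq1.1\times10^{-6}\,\xi\,\frac{M^2}{\delta B^2}.
\end{equation}
In case (b) the tree level leptonic width overtakes $\Gamma_V$ at $\delta B\simeq8$~GeV. The large branching ratios in Table 1 thus require alignment to within a few percent of $B$. The line \emph{rate} needs no such condition. For $\xi$ of order one it is given by (\ref{gv}) up to $O(m_s/M)$, because the $\kappa_1$ term dominates (\ref{amp}). It exceeds the contribution of the lepton loop by a factor of order $M^2/\delta B^2$.

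Line searches therefore measure $\kappa_1$ directly. At our example point $\Gamma_\gamma=1.7\times10^{20}|\kappa_1|^2~{\rm s}^{-1}$. If $\psi_{N_1}$ makes up a fraction $\omega$ of the DM, the flux from the halo is
\begin{equation}
\Phi_\gamma=\frac{\omega\Gamma_\gamma}{4\pi M}\int_{\rm l.o.s.}\rho\,dl .
\end{equation}
We take an NFW halo with scale radius 20~kpc and $\rho=0.3~{\rm GeV\,cm^{-3}}$ at 8.5~kpc. The integral is smallest toward the anticenter, where it is $8.1\times10^{21}~{\rm GeV\,cm^{-2}}$. In extragalactic fields, the 95\% CL limits of H.E.S.S. on a line between 0.8 and 25~TeV are $2\times10^{-6}~{\rm m^{-2}s^{-1}sr^{-1}}$ or stronger \cite{hess}. Using this weakest value and the smallest column density, we obtain the conservative bounds
\begin{equation}
\omega\Gamma_\gamma<1.0\times10^{-27}~{\rm s}^{-1},\qquad
\sqrt\omega\,\Big|\sum_ih_{i1}\epsilon_i^*\Big|<9\times10^{-21}~{\rm GeV}.
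\label{lim}
\end{equation}
The positron fit of \cite{fst} in case (b) needs $\Gamma_\ell^{-1}=6.7\times10^{25}$~s. In the universal case this implies $\Gamma_\gamma=(25\mbox{--}1.5)\times10^{-27}~{\rm s}^{-1}$ over the range of Table 1. It violates (\ref{lim}) for $\omega$ above 0.04 at $A=B$, and above 0.7 at $A=-B$. It also implies $W$ and $Z$ production at nine times the line rate, which that fit does not include.

\section{Conclusion}
We have derived the decay of the metastable DM in the supersymmetric radiative seesaw model with an anomaly induced bilinear term. For universal soft terms, the tree level amplitude on which the earlier signals were based is zero. The decay is instead governed by the gauge modes (\ref{gv}), the three-body mode (\ref{g3}) and the loop induced leptonic mode (\ref{fij}). The gamma ray line then obeys the bound (\ref{bound}), and it takes 5--9\% of the decays at the previously favored point. Misaligned soft terms can restore a leptonic signal through (\ref{xj}), but they leave the line rate nearly unchanged. The line is therefore the most robust indirect signal of the model, and it constrains the anomaly induced coupling directly. We have not repeated the relic abundance calculation or the cosmic ray fits. A new fit should include the $W$, $Z$ and Higgs final states found here.

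\begin{thebibliography}{99}
\bibitem{ma} E.~Ma, Phys. Rev. D73 (2006) 077301.
\bibitem{sma} E.~Ma, Annales Fond. Broglie 31 (2006) 285.
\bibitem{fks} H.~Fukuoka, J.~Kubo and D.~Suematsu, arXiv:0905.2847.
\bibitem{akot} M.~Aoki, J.~Kubo, T.~Okawa and H.~Takano, arXiv:1110.5403.
\bibitem{st} D.~Suematsu and T.~Toma, arXiv:1011.2839.
\bibitem{fst} H.~Fukuoka, D.~Suematsu and T.~Toma, arXiv:1012.4007.
\bibitem{gitw} M.~Garny, A.~Ibarra, D.~Tran and C.~Weniger, arXiv:1011.3786.
\bibitem{igrb} S.~Ando and K.~Ishiwata, arXiv:1502.02007; C.~Blanco and D.~Hooper, arXiv:1811.05988.
\bibitem{hess} H.E.S.S. Collaboration, arXiv:1301.1173.
\bibitem{lines} MAGIC Collaboration, arXiv:2212.10527; H.E.S.S. Collaboration, arXiv:2608.07234.
\bibitem{rpv} L.~J.~Hall and M.~Suzuki, Nucl. Phys. B231 (1984) 419; T.~Banks, Y.~Grossman, E.~Nardi and Y.~Nir, Phys. Rev. D52 (1995) 5319; R.~Barbier {\it et al.}, hep-ph/0406039.
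\bibitem{hw} H.~E.~Haber and D.~Wyler, Nucl. Phys. B323 (1989) 267.
\bibitem{bci} K.~J.~Bae, K.~Choi and S.~H.~Im, arXiv:1106.2452.
\bibitem{hk} T.~Higaki and R.~Kitano, arXiv:1104.0170.
\bibitem{bdd} M.~Bose, M.~Dine and P.~Draper, arXiv:1305.1066.
\bibitem{aglr} N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty and R.~Rattazzi, Phys. Rev. D58 (1998) 115005.
\end{thebibliography}
\end{document}
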